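# A short proof of the Hakobyan–Tran theorem on fields with a generic character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hakobyan and Tran axiomatized the theory of two algebraically closed fields joined by a generic multiplicative character. They described its models and definable sets, and proved that it is ω-stable with Morley rank definable in families. We give a short, self-contained proof. The main new step is an analogue of Noether normalization, which gives a first-order witness for the Morley rank of any definable set. A trace computation replaces Mann's theorem.

## 1. Statement and context

We consider two-sorted structures $(F,K;\chi)$, where $F$ and $K$ are integral domains, $\operatorname{char}K=0$, and $\chi:F\to K$ is multiplicative with $\chi(0)=0$ and $\chi(1)=1$. We write $k=\mathbb Q(\chi(F))$ and apply $\chi$ to tuples coordinatewise.

The character $\chi$ is **generic** if it is injective and sends multiplicatively independent tuples to tuples algebraically independent over $\mathbb Q$.

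A substructure $(F,K;\chi)\subseteq(F',K';\chi')$ is **regular** if $\chi'$ sends tuples that are multiplicatively independent modulo the group generated by $F\setminus\{0\}$ to tuples algebraically independent over $K$.

A subset of $K^n$ is **algebraically presentable** if it is the union of a definable family of Zariski closed sets, indexed by a definable subset of some $F^m$. Examples are the sets defined by the **basic formulas**
$$\exists s\in F^m\ \big(\eta(s)\wedge P(\chi(s),x)=0\big),$$
where $\eta$ is a parameter-free ring formula and $P$ is a finite system of polynomials over $\mathbb Z$.

**Theorem A** (Hakobyan–Tran [HT]). *Let $p$ be prime or zero.*

1. *The structures with $F,K$ algebraically closed and $\chi$ generic have a recursive $\forall\exists$-axiomatization $\mathrm{ACFC}$. Adding $\operatorname{char}F=p$ gives a complete, decidable theory $\mathrm{ACFC}_p$. For $p>0$ it axiomatizes $(\overline{\mathbb F}_p,\mathbb C;\chi)$ for every injective character $\chi$.*
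2. *For all cardinals $\kappa,\lambda$, the theory $\mathrm{ACFC}_p$ has exactly one model, up to isomorphism, with $\operatorname{trdeg}F=\kappa$ and $\operatorname{trdeg}(K/k)=\lambda$.*
3. *Every formula with free variables in $K$ is equivalent in $\mathrm{ACFC}_p$ to a Boolean combination of basic formulas. Every definable subset of $K^n$ is a Boolean combination of algebraically presentable sets.*
4. *Every definable (respectively, $\emptyset$-definable) subset of $F^n$ is definable (respectively, $\emptyset$-definable) in the pure field $F$. If $V\subseteq K^n$ is Zariski closed, so is $\chi^{-1}(V)$. If moreover $V$ is defined over $\mathbb Q$, then $\chi^{-1}(V)$ is defined over the prime field.*
5. *$\mathrm{ACFC}_p$ is ω-stable. For every definable family $(X_b)_{b\in Y}$ and ordinal $\rho$, the set $\{b\in Y:\operatorname{RM}(X_b)=\rho\}$ is definable. Sets of ranks $\omega d+e$ and $\omega d'+e'$ have a product of rank $\omega(d+d')+e+e'$. Every strongly minimal subset of $K^n$ has a definable finite-to-one map to $F$.*
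6. *The substructures of models of $\mathrm{ACFC}_p$ are the structures with $\chi$ generic and $\operatorname{char}F=p$. Each is a regular substructure of a model. For models $M\subseteq N$ the following are equivalent: (i) $M\preceq N$; (ii) $k_N$ and $K_M$ are linearly disjoint over $k_M$; (iii) $M$ is regular in $N$. The theory is not model complete.*

### Previous work

The only proof of Theorem A that I know is the one in [HT]. Its axiomatization rests on Mann's theorem [Ma], as does the earlier work of Zilber [Zi] and van den Dries–Günaydın [DG] on fields with a multiplicative subgroup. For part 5, Sections 6–7 of [HT] construct three successively finer kinds of presentation of a definable set, extract a geometric rank and degree, and compare these with Cantor and Morley rank.

For the related theory of pairs of algebraically closed fields, Poizat [P1] stated a rank formula of the shape $\omega d+e$. A proof is given by Martin-Pizarro and Ziegler [MZ], and Zhu [Zh] treats imaginaries. Angel and van den Dries [AD] show that a coarser, integer-valued dimension on pairs is definable in families. We use none of these results.

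### What is new

For $\rho=\omega d+e$ with $d,e\in\mathbb N$, let $G_\rho$ be the additive group $K^d\times F^e$.

**Theorem B** (Normalization). *Let $X$ be a nonempty definable subset of a product of sorts, in any model of $\mathrm{ACFC}_p$. Then $\operatorname{RM}(X)<\omega^2$. Moreover, $\operatorname{RM}(X)=\rho=\omega d+e$ if and only if there is a definable map $f:X\to G_\rho$, with fibres of bounded finite size, such that finitely many translates of $f(X)$ cover $G_\rho$. One can take $d+e+1$ translates.*

Theorem B needs two short lemmas, and part 5 follows from it by compactness. This replaces the whole theory of presentations. There are three further simplifications.

* A single linear functional gives both the axioms and the continuity of $\chi$. Mann's theorem and the analysis of binomial ideals are not needed.
* Quantifier reduction comes from the fact that nested prime ideals of equal dimension coincide. Definability of multiplicity and irreducibility is not needed.
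* Part 6 follows directly from quantifier reduction, with no expanded language or construction of existentially closed models.

Section 6, which Theorems A and B do not use, recovers the geometric rank in which [HT] phrase part 5.

Several ideas are borrowed. Lemma 3, the classification argument, and the passage from continuity to part 4 follow [HT]. The canonical parameter in Lemma 4 is modelled on the canonical bases used for pairs [BPV]. Covering by translates is the usual notion of genericity in stable groups [P2]. The formula for the trace of a root of unity is classical.

### Background used

We use textbook field theory and model theory [TZ], including elimination of quantifiers and imaginaries in algebraically closed fields. We also use two properties of Morley rank that hold in every theory.

* **(R1)** The rank of a finite union is the maximum of the ranks. The rank of an $M$-definable set is the maximum rank of the complete types over $M$ in it.
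* **(R2)** If $a\in\operatorname{acl}(Mb)$, then $\operatorname{RM}(a/M)\le\operatorname{RM}(b/M)$. Hence definable surjections with fibres of bounded finite size preserve rank.

## 2. The character and its trace

In this section $F,K$ are algebraically closed and $\chi$ is generic. Let $R=\mathbb Q[\chi(F)]$, which is the $\mathbb Q$-span of $\chi(F^\times)$.

A finitely generated subgroup $\Gamma\le F^\times$ has the form $\langle\zeta\rangle\times\langle\alpha_1,\dots,\alpha_r\rangle$, where $\zeta$ has finite order $m$ and the $\alpha_i$ are multiplicatively independent. Genericity gives
$$\mathbb Q[\chi(\Gamma)]\cong\big(\mathbb Q[z]/(\Phi_m)\big)[y_1^{\pm1},\dots,y_r^{\pm1}],\qquad \chi(\zeta)\mapsto z,\quad\chi(\alpha_i)\mapsto y_i, \tag{1}$$
where $\Phi_m$ is the cyclotomic polynomial. The ring $R$ is the directed union of these rings. Below, $\mu$ and $\varphi$ are the functions of Möbius and Euler.

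**Lemma 1.**

(a) *If $(F',K';\chi')$ is another such structure, every isomorphism $\sigma:F\to F'$ induces an isomorphism $k\to k'$ with $\chi(\alpha)\mapsto\chi'(\sigma\alpha)$.*

(b) *There are algebraic numbers of arbitrarily large degree over $k$.*

(c) *There is a $\mathbb Q$-linear map $\tau:R\to\mathbb Q$ such that $\tau(\chi(\alpha))$ is $\mu(n)/\varphi(n)$ if $\alpha$ has finite order $n$, and is $0$ otherwise. For each nonzero $c\in R$ there is $u\in R$ with $\tau(uc)=1$.*

*Proof.* (a) Formula (1) gives the isomorphism on each $\mathbb Q[\chi(\Gamma)]$. These maps are compatible because $\chi(\Gamma)$ spans. Take their union and pass to fraction fields.

(b) By (1), every algebraic number in $k$ lies in a cyclotomic field. For an odd prime $\ell$, a root of $x^\ell-2$ generates a non-normal extension of $\mathbb Q$, so it is not in $k$. A polynomial $x^\ell-c$ of prime degree with no root is irreducible.

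(c) On the ring (1), take the constant term in $y$ and average its Galois conjugates over $\mathbb Q$. The primitive $n$-th roots of unity have average $\mu(n)/\varphi(n)$, so this map has the stated values. These values do not depend on $\Gamma$, so the maps glue. For $u$, take the inverse of one nonzero term of the Laurent polynomial $c$. ∎

Suppose $\sum_{i=1}^n c_i\chi(s_i)=0$, with $c_i\in R$ and $s_1\ne0$. Dividing by $\chi(s_1)$ and applying $\tau$ gives
$$\tau(c_1)=-\sum_{i>1}\tau\big(c_i\,\chi(s_i/s_1)\big). \tag{2}$$

**The axioms.** Let $c_1,\dots,c_n$ be nonzero integers and $C=\sum|c_i|$. Then (2) forces $|\tau(\chi(s_i/s_1))|\ge1/C$ for some $i>1$. So a generic character satisfies
$$\forall s\ \Big(s_1\cdots s_n\neq0\ \wedge\ \sum_i c_i\chi(s_i)=0\ \longrightarrow\ \bigvee_{i>1}\ \bigvee_{\varphi(m)\le C}s_i^m=s_1^m\Big). \tag{3}$$
The disjunction is finite and computable, because $\varphi(m)\ge\sqrt{m/2}$.

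Conversely, suppose an injective character satisfies all the sentences (3). If a nonzero integer polynomial vanishes at $\chi(\alpha)$, where $\alpha$ has nonzero entries, apply (3) to its monomials evaluated at $\alpha$. This gives a nontrivial multiplicative relation on $\alpha$. So the character is generic.

We take $\mathrm{ACFC}$ to consist of the sentences (3), together with axioms saying that $F,K$ are algebraically closed fields, $\operatorname{char}K=0$, and $\chi$ is an injective character. This set is recursive and $\forall\exists$. Every injective character $\overline{\mathbb F}_p\to\mathbb C$ gives a model, since $\overline{\mathbb F}_p^\times$ is torsion.

**Lemma 2.** *If $V\subseteq K^n$ is Zariski closed, so is $\chi^{-1}(V)$.*

*Proof.* By substituting monomials, it suffices to show that
$$Z=\Big\{s\in F^n:\sum c_i\chi(s_i)=0\Big\}$$
is closed for all $c_i\in K$. We use induction on $n$. There is nothing to prove if all $c_i$ vanish, so assume $c_1\ne0$.

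Apply a $k$-linear map $K\to k$ that does not kill $c_1$, clear denominators, and multiply by the element $u$ of Lemma 1(c). The points of $Z$ then satisfy an equation $\sum c_i'\chi(s_i)=0$ with $c_i'\in R$ and $\tau(c_1')=1$. By (2), each $s\in Z$ with $s_1\ne0$ has
$$|\tau(c_i'\chi(s_i/s_1))|\ge1/n\quad\text{for some }i>1.$$

For every $\varepsilon>0$, only finitely many $\gamma\in F$ satisfy $|\tau(\chi(\gamma))|\ge\varepsilon$. The same holds for $|\tau(c_i'\chi(\gamma))|$, since $c_i'$ is a finite rational combination of elements of $\chi(F^\times)$.

Thus $Z$ is covered by finitely many hyperplanes of the form $s_1=0$ or $s_i=\gamma s_1$ with $i>1$. On each of them the original equation becomes an equation of the same form in $n-1$ variables. By induction, $Z$ is a finite union of closed sets. ∎

## 3. Models and definable sets

**Lemma 3.** *Let $F$ be an algebraically closed field, $H\le F^\times$, and $K_0$ a field of characteristic zero. Let $\chi:H\to K_0^\times$ be an injective homomorphism that sends some maximal multiplicatively independent set $B_0\subseteq H$ to an algebraically independent set. Then $\chi$ extends to a generic character from $F$ to an algebraically closed field $K\supseteq K_0$, which sends tuples multiplicatively independent modulo $H$ to tuples algebraically independent over $K_0$.*

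*Proof.* Extend $B_0$ to a maximal multiplicatively independent set $B_0\sqcup B\subseteq F^\times$. Let $K$ be the algebraic closure of $K_0(y_b:b\in B)$, where the $y_b$ are indeterminates.

The torsion group $U$ of $F^\times$ is a direct sum of Prüfer groups for distinct primes. So $\chi|_{H\cap U}$ extends to an embedding $U\to K^\times$, and this defines $\chi$ on $HU$. Put $\chi(b)=y_b$, and extend to $F^\times$ using divisibility of $K^\times$. The result is injective on $H\langle B\rangle$, which contains a positive power of every element. Its kernel therefore lies in $U$, and is trivial.

A multiplicatively independent tuple $\alpha$ lies in the span, in $F^\times\otimes\mathbb Q$, of finitely many $b_1,\dots,b_r\in B_0\cup B$. Complete $\alpha$ to a basis $\alpha'$ of that span. The $r$-tuples $\chi(\alpha')$ and $\chi(b_1,\dots,b_r)$ are interalgebraic, so $\chi(\alpha')$ is algebraically independent. The same argument in $(F^\times/H)\otimes\mathbb Q$, over $K_0$, proves the last assertion. ∎

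**Proof of A(2).** For existence, use Lemma 3 with $H=1$ and $K_0=\mathbb Q$. Then replace $K$ by an algebraically closed extension of $k$ of transcendence degree $\lambda$.

Given two models with the same invariants, choose any isomorphism $F\to F'$. Lemma 1(a) gives a compatible isomorphism $k\to k'$, which extends to $K\to K'$. ∎

Every model has the following two kinds of automorphisms. The first comes from the proof just given, and the second is immediate.

* **(Aut1)** Every field automorphism of $F$ extends to an automorphism of the structure.
* **(Aut2)** Every field automorphism of $K$ over $k$, together with the identity on $F$, is an automorphism of the structure.

**Proof of A(1).** It remains to prove completeness, from which decidability follows.

Algebraic independence of $x_1,x_2,\dots$ over $k$ is a partial type. It says, for each $P\in\mathbb Z[w,x]$, that for all $s$, if $P(\chi(s),\cdot)$ is not the zero polynomial then $P(\chi(s),x)\ne0$.

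Finitely many of these conditions involve only $x_1,\dots,x_n$, each with degree less than some $N$. They are satisfied by $x_i=\theta^{N^{i-1}}$, where $\theta$ has degree at least $N^n$ over $k$ (Lemma 1(b)). By compactness and Löwenheim–Skolem, every model is elementarily equivalent to one with invariants $(\aleph_0,\aleph_0)$. That model is unique by A(2). ∎

Now let $(F,K;\chi)$ be a monster model of $\mathrm{ACFC}_p$. The same partial type, in more variables, shows that $\operatorname{trdeg}(K/k)$ exceeds every small cardinal.

**Proof of A(3).** By compactness it suffices to show that tuples $a,b\in K^n$ satisfying the same basic formulas have the same type.

Let $I(a)\subseteq k[x]$ be the prime ideal of polynomials vanishing at $a$. It is generated by a system $P(\chi(\alpha),x)$, with $P$ over $\mathbb Z$ and $\alpha$ in $F$. By hypothesis and saturation, there is $\beta$ with the same field type as $\alpha$ such that $P(\chi(\beta),b)=0$. By (Aut1), some automorphism $\sigma$ sends $\alpha$ to $\beta$. Then
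$$I(\sigma a)\subseteq I(b).$$
Hence $\operatorname{trdeg}(b/k)\le\operatorname{trdeg}(a/k)$, and equality holds by symmetry. Nested prime ideals of equal dimension coincide, so $I(\sigma a)=I(b)$. By (Aut2), some automorphism sends $\sigma a$ to $b$.

For sets with parameters, replace parameters from $F$ by their images under $\chi$, and take fibres of $\emptyset$-definable sets. ∎

**Proof of A(4).** By (Aut1), the field type of a tuple from $F$ determines its type. Compactness gives the statement about $\emptyset$-definable sets.

In any model, A(3) shows that a definable subset of $F^n$ is a Boolean combination of sets
$$\{u:\exists s\,(\eta(s)\wedge P(\chi(s),\chi(u),c)=0)\},$$
with $c$ in $K$. These are definable in the field $F$ by Lemma 2.

Finally, if $V$ is defined over $\mathbb Q$, the closed set $\chi^{-1}(V)$ is invariant under $\operatorname{Aut}(F)$ by (Aut1). So it is defined over the prime field. ∎

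## 4. Normalization and Morley rank

Let $M=(F_M,K_M;\chi)$ be any small elementary submodel of the monster, and put $E=K_M(\chi(F))$. Call $(t,\alpha)\in K^d\times F^e$ **free** if $t$ is algebraically independent over $E$ and $\alpha$ is algebraically independent over $F_M$.

Free tuples exist for all $d,e$, and *any two free tuples $(t,\alpha),(t',\alpha')$ in $K^d\times F^e$ have the same type over $M$*. Indeed, $\alpha$ and $\alpha'$ have the same type over $M$, by A(4) applied in $M$. Automorphisms over $M$ preserve $E$, so we may assume $\alpha=\alpha'$. A field automorphism of $K$ over $E$ then sends $t$ to $t'$, and (Aut2) applies.

**Lemma 4.** *Let $a$ be a finite tuple, and let $t$ be a transcendence basis over $E$ chosen among its $K$-coordinates. There is a tuple $\alpha$ in $F$ such that $(t,\alpha)$ is free, $(t,\alpha)\in\operatorname{dcl}(Ma)$, and $a\in\operatorname{acl}(Mt\alpha)$.*

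*Proof.* By the choice of $t$, there are a tuple $\beta\in F^m$ and a formula $\theta$ over $M$ such that $\theta(x,t,\beta)$ defines a finite set containing $a$. Put
$$D=\{s\in F^m:\theta(a,t,s)\}.$$
By A(4), $D$ is definable in the field $F$. Let $\gamma$ be its canonical parameter in that field, a finite tuple from $F$. An automorphism fixing $Ma$ preserves $D$, so $\gamma\in\operatorname{dcl}(Ma)$.

The set
$$\{x:\theta(x,t,s)\text{ for all }s\in D\}$$
contains $a$ and is definable over $Mt\gamma$. It is finite because $\beta\in D$. Take for $\alpha$ a transcendence basis over $F_M$ chosen among the coordinates of $\gamma$. ∎

**Lemma 5.** *Let $\rho<\omega^2$.*

(a) *For $\rho'\le\rho$ there is an $M$-definable injection $G_{\rho'}\to G_\rho$.*

(b) *$\operatorname{RM}(G_\rho)=\rho$, and a point of $G_\rho$ has rank $\rho$ over $M$ exactly when it is free.*

*Proof.* (a) By Lemma 1(b), there are $c_1,\dots,c_e\in K_M$ linearly independent over $k$. The map $s\mapsto\sum c_i\chi(s_i)$ injects $F^e$ into $K$. So $K^d\times F^e$ injects into $K^{d+1}$. All cases follow from this and padding with zeros.

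(b) We use induction on $\rho$, for all $M$ at once. The set $G_0$ is a point, and $G_{\rho'+1}=G_{\rho'}\times F$ contains infinitely many disjoint copies of $G_{\rho'}$. Together with (a) at limit ordinals, this gives $\operatorname{RM}(G_\rho)\ge\rho$.

A non-free point $(t,\alpha)\in G_\rho$ is algebraic over $M$ together with a point of some $G_{\rho'}$ with $\rho'<\rho$. If $t$ is dependent over $E$, this follows from Lemma 4. If $\alpha$ is dependent over $F_M$, drop a suitable coordinate. By induction and (R2), non-free points have rank less than $\rho$. So only the free type can have rank at least $\rho$.

If $\operatorname{RM}(G_\rho)>\rho$, then $G_\rho$ contains two disjoint definable sets of rank at least $\rho$. Over a model containing their parameters, these give two types of rank at least $\rho$, a contradiction. Hence $\operatorname{RM}(G_\rho)=\rho$, and the free type has this rank by (R1). ∎

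In particular, in the situation of Lemma 4,
$$\operatorname{RM}(a/M)=\omega\cdot|t|+|\alpha|. \tag{4}$$

**Proof of Theorem B.** Let $X$ be definable over $M$. Up to the order of coordinates, $X$ lies in some $K^n\times F^m$, so $\operatorname{RM}(X)<\omega^2$. If $f$ is as in the theorem, then (R1) and (R2) give
$$\operatorname{RM}(X)=\operatorname{RM}(f(X))=\operatorname{RM}(G_\rho)=\rho.$$

Conversely, suppose $\operatorname{RM}(X)=\rho=\omega d+e$. For $a\in X$, take $(t,\alpha)$ as in Lemma 4. By (4), it lies in $G_{\rho'}$ for some $\rho'\le\rho$. The formulas witnessing Lemma 4 define, over $M$, a set $X_a\ni a$ and a map $X_a\to G_{\rho'}$ with fibres of bounded finite size. Compose this map with the injection of Lemma 5(a).

By compactness, finitely many $X_a$ cover $X$. Using the first applicable map at each point gives an $M$-definable $f:X\to G_\rho$ with fibres of bounded finite size. Its image has rank $\rho$. So it contains a free point, and hence all free points.

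Choose $h_0,\dots,h_{d+e}\in G_\rho$ whose concatenation is free, and let $g\in G_\rho$ be arbitrary. Adjoining the $K$-part of $g$ to $E$ lowers the joint transcendence degree of the $K$-parts of the $h_i$ by at most $d$. So at most $d$ of these parts become algebraically dependent. Likewise, at most $e$ of the $F$-parts become dependent when the $F$-part of $g$ is adjoined to $F_M$.

For a remaining index $i$, the point $g-h_i$ is free, so $g\in h_i+f(X)$. Thus $d+e+1$ translates cover $G_\rho$. The existence of such translates is a first-order statement over $M$, so they can be chosen in $M$. ∎

**Proof of A(5).** The language is countable and every nonempty definable set has ordinal Morley rank, so the theory is ω-stable.

Let $(X_b)_{b\in Y}$ be a definable family. For each $\rho<\omega^2$, each integer $N$ and each parameter-free formula $\psi(x,y,z)$, consider the following condition on $b$:

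> For some $z$, the formula $\psi(x,y,z)$ defines a map $X_b\to G_\rho$ with fibres of size at most $N$, and $N$ translates of its image cover $G_\rho$.

This condition is first-order over the parameters of the family. By Theorem B it implies $\operatorname{RM}(X_b)=\rho$, and every $b$ with $X_b\neq\emptyset$ satisfies one such condition. By compactness, finitely many of the conditions cover $\{b\in Y:X_b\ne\emptyset\}$. So only finitely many ranks occur, each on a definable set.

The product formula follows by applying Theorem B to $f\times f'$. The statement about strongly minimal sets is the case $G_1=F$. ∎

## 5. The regular model companion

**Proof of A(6).** Genericity passes to substructures. Conversely, let $(F_1,K_1;\chi)$ be a structure with $\chi$ generic. Extend $\chi$ to the fraction fields. Apply Lemma 3 to the algebraic closure of $\operatorname{Frac}F_1$, with $H=(\operatorname{Frac}F_1)^\times$, $K_0=\operatorname{Frac}K_1$, and $B_0$ chosen inside $F_1$. This gives a model in which the given structure is regular.

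Now let $M\subseteq N$ be models.

(i)⇒(ii). After clearing denominators, a linear dependence of $a_1,\dots,a_n\in K_M$ over $k_N$ witnesses a formula
$$\exists s\ \Big(\sum_i a_iP_i(\chi(s))=0\ \wedge\ \bigvee_iP_i(\chi(s))\ne0\Big),$$
with the $P_i$ over $\mathbb Z$. This formula also holds in $M$, giving a dependence over $k_M$.

(ii)⇒(i). By A(3) and injectivity of $\chi$, it suffices to compare the truth of a basic formula $\exists s\,(\eta(s)\wedge P(\chi(s),a)=0)$ in $M$ and $N$, for $a$ in $K_M$.

Expand the coefficients of $P(w,a)$ in a basis of $K_M$ over $k_M$, and clear denominators. The basis stays independent over $k_N$. We obtain a system $Q$ over $\mathbb Z$ and a tuple $\gamma$ in $F_M$ such that, in both models,
$$P(\chi(s),a)=0\iff Q(\chi(s),\chi(\gamma))=0.$$
The basic formula thus becomes a statement about $\gamma$ alone. By A(4) and completeness, it is equivalent in both models to the same ring formula in $\gamma$. Finally, $F_M\preceq F_N$ as fields.

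(ii)⇔(iii). The group $F_N^\times/F_M^\times$ is torsion-free. So $k_N$ is the directed union of the fields $k_M(\chi(\alpha))$, with $\alpha$ multiplicatively independent modulo $F_M^\times$. By genericity, $\chi(\alpha)$ is algebraically independent over $k_M$. Such a field is linearly disjoint from $K_M$ over $k_M$ exactly when $\chi(\alpha)$ remains algebraically independent over $K_M$.

To see that model completeness fails, take a model $(F,K;\chi)$ and a proper algebraically closed subfield $F_1\subset F$. Then $(F_1,K;\chi|_{F_1})$ is a submodel. For $\alpha\in F\setminus F_1$, the element $\chi(\alpha)$ satisfies $\exists s\ \chi(s)=x$ only in the larger model. ∎

This completes the proof of Theorem A.

## 6. Complement: the geometric rank

Hakobyan and Tran state their rank results for a geometric rank, which they prove equal to Morley rank. We recover this description too, working in the monster model.

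Their definition is as follows. A *pc-set* is a set $V\setminus S\subseteq K^n$, with $V$ Zariski closed and $S$ algebraically presentable. Its dimension is that of its Zariski closure. Suppose $X\ne\emptyset$ is the union of a definable family $(T_s)_{s\in D}$ of pc-sets, where $D\subseteq F^m$. Put
$$d=\max_s\dim T_s,\qquad \hat D=\{s:\dim T_s=d\}.$$
For $s,u\in\hat D$, write $s\sim u$ if the closures of $T_s$, $T_u$ and $T_s\cap T_u$ have the same $d$-dimensional components. Require that $\dim(T_s\cap T_u)<d$ whenever $s\not\sim u$. Choose a definable surjection $\pi:\hat D\to\tilde D\subseteq F^l$ whose fibres are the $\sim$-classes. Then $\operatorname{gr}(X)=\omega d+\dim\tilde D$.

**Proposition 6.** *Every nonempty definable $X\subseteq K^n$ has such a presentation, even one whose members are pairwise equal or disjoint. Every such presentation gives $\operatorname{gr}(X)=\operatorname{RM}(X)$.*

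*Proof.* Let the given data be defined over $M$, let $E$ be as in Section 4, and put $\delta(a)=\operatorname{trdeg}(a/E)$. By (Aut2), the Zariski closure of a set $T$ definable over $M\cup F$ is defined over $E$. So $\delta\le\dim T$ on $T$.

If $T=V\setminus S$ is a nonempty pc-set, this bound is attained. To see this, enlarge $M$ so that $V$ and a presentation of $S$ are defined over it. Take a point generic over the algebraic closure of $E$ in a top-dimensional component $C$ of $\overline T$. If that point lay in one of the closed sets presenting $S$, then $C\subseteq S$. This is impossible because $C$ meets $T$.

*Existence.* Take $a\in X$ of maximal rank over $M$, and put $r=\delta(a)$. Write its locus over $E$ as $V_\alpha$, where $V_s=\{x:P(\chi(s),x)=0\}$ and $P$ is over $K_M$. If $s\equiv_M\alpha$, the points of $V_s$ with $\delta=r$ have locus $V_s$ and are conjugate to $a$ over $M$. So they lie in $X$, and in no $V_u\ne V_s$ with $u\equiv_M\alpha$.

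The set $\{\delta<r\}$ is a directed union of $M$-definable algebraically presentable sets $S$. Indeed, take finite unions of sets $\bigcup\{W_s:\dim W_s<r\}$, with $(W_s)$ a family of the same form as $(V_s)$. Here we use definability of dimension in algebraically closed fields.

By compactness, there are such an $S$ and an $M$-definable $D\ni\alpha$ for which the sets $V_s\setminus S$, $s\in D$, have dimension $r$, lie in $X$, and are pairwise equal or disjoint. Their union contains $a$, so removing it lowers the Morley rank or degree of $X$. After finitely many repetitions nothing remains. Combine the resulting families. Then $\hat D$ is definable and $s\sim u$ means $T_s=T_u$, so $\pi$ exists by A(4) and elimination of imaginaries.

*Equality.* Take any presentation as in the definition, and $a\in X$. If $\delta(a)<d$, then $\operatorname{RM}(a/M)<\omega d$ by (4).

Otherwise $\delta(a)=d$. All $s$ with $a\in T_s$ then lie in one $\sim$-class of $\hat D$, so $\gamma=\pi(s)$ belongs to $\operatorname{dcl}(Ma)$. The union $C_\gamma$ of the $d$-dimensional components of $\overline{T_s}$ contains $a$ and is definable over $M\gamma$. Let $t$ be a transcendence basis over $E$ among the coordinates of $a$. Only finitely many points of $C_\gamma$ have these $d$ coordinates equal to $t$. So $a$ and $(t,\gamma)$ are interalgebraic over $M$, and
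$$\operatorname{RM}(a/M)=\omega d+\operatorname{trdeg}(\gamma/F_M).$$
Every $\gamma\in\tilde D$ occurs, because each $T_s$ with $s\in\hat D$ has a point with $\delta=d$. Taking the maximum gives $\operatorname{RM}(X)=\omega d+\dim\tilde D$. ∎

The geometric degree of [HT] counts the pieces in a partition of $X$ into sets of full geometric rank, none of which splits into two such sets. By Proposition 6, it is the Morley degree.
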